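\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Kee}{\mathbb{K}}
\newcommand{\Zee}{\mathbb{Z}}
\newcommand{\Nee}{\mathbb{N}}
\newcommand{\Pee}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ev}{{\bar 0}}
\newcommand{\od}{{\bar 1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\prt}{par}

\numberwithin{equation}{section}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Corollary}[subsection]{Corollary}
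\theoremstyle{definition}
\newtheorem{Problems}[subsection]{Problems}

\begin{document}

\title[Defining relations and second cohomology]
{Defining relations and second cohomology. Deficiency of finite dimensional Lie (super)algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohomology in degrees $\le 2$ gives a lower bound for the number of relations minus the number of generators in a presentation of a Lie algebra. For every finite dimensional Lie algebra in characteristic $0$, or in characteristic large relative to the dimension, we prove that this bound is attained whenever it is at least $5$, and is never off by more than $2$. In particular, every complex nilpotent Lie algebra with $b_1\ge 7$, graded or not, has a presentation with exactly $b_2-b_1$ more relations than generators.

Above an explicit threshold, the bound is attained for Lie algebras and Lie superalgebras in every characteristic. For restricted presentations it is attained with no exceptions. This solves the restricted Lie analog of the efficiency problem for finite $p$-groups.
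\end{abstract}

\maketitle

\section{Introduction}

The ground field $\Kee$ is algebraically closed, of characteristic $p\ge0$. The letter $\fg$ always denotes a finite dimensional Lie (super)algebra, and $b_i$ are its Betti numbers.

\subsection{Relations and homology}
The standard way to find defining relations is to compute second homology. Bouarroudj, Grozman, Lebedev and Leites \cite{BGLL} do so for the maximal nilpotent subalgebras of modular Lie (super)algebras with Cartan matrix, and introduce divided power homology to make the method work for $p=2$.

The method depends on a positive grading. Without one, relations that are sufficient homologically may define a much bigger algebra. For example, present the $1$-dimensional Lie algebra as $F/R$, where $F$ is free on $x,y$ and $R$ is the ideal generated by $y$. The element $y-[y,[x,y]]$ generates the module $R/[R,R]$. However, for $p\ne2$ the algebra it defines maps onto $\mathfrak{sl}(2)$, by $x\mapsto \frac12f$, $y\mapsto e$.

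So one should ask: {\sl Does cohomology tell how many relations an arbitrary finite dimensional Lie (super)algebra needs?} A redundant generator costs one relation, so the quantity to minimize is the number of relations minus the number of generators. Its least value is the {\it deficiency}. We call an algebra {\it efficient} if its deficiency equals the cohomological lower bound recalled in \S\ref{Sdef}, in which all finite dimensional coefficients are allowed.

\subsection{Counting relations: Overview}{}~

$\bullet$ {\bf For groups}, the homological bounds were studied by Epstein \cite{Ep} and Swan \cite{Sw1}. The question of whether a relation module can need fewer generators than the group needs relations goes back to Gruenberg \cite{Gr}. It can: infinite groups with such a {\it relation gap} were found recently \cite{BBMN}. For finite groups the question is, as far as we know, open. It is not even known whether every finite $p$-group is efficient, see \cite{Ga}.

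$\bullet$ {\bf For Lie (super)algebras}, homological lower bounds go back to Knopfmacher \cite{Kn}, and the Golod--Shafarevich inequality in the nilpotent case is due to Koch \cite{Ko}. The upper bounds known to us either use a positive grading or come from explicit presentations of particular algebras, as in \cite{BGLL, GL, GLP}.

\subsection{The method}
Relations that generate the relation module define an extension of $\fg$ by a perfect ideal. We remove this ideal in three steps.

First, a {\bf finitely generated} perfect subalgebra can be killed by adding equally many generators and relations (Lemma \ref{kill}). An instance of this mechanism, for a form of $\mathfrak{sl}(2)$, appears in Mikhailov's counterexample to the Lie version of Whitehead's asphericity question \cite[\S2]{Mi}. A non-trivial finite group can never be killed in this way \cite{GR}.

Second, and this is the main step, the perfect ideal {\bf is} finitely generated when the relations are generic of a suitable high degree and their number exceeds a threshold. For $p>0$ we prove this by a dimension count in the spirit of the Forster--Swan theorem \cite{Sw2}, carried out both on the spectrum of the $p$-center and at its infinity. The case $p=0$ is obtained by lifting from large $p$.

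Third, a Golod--Shafarevich argument shows that the threshold is at most about twice the square root of the cohomological bound, so it rarely matters.

\subsection{Disclaimer}
Our presentations are not explicit and have very many generators. We do not determine the least number of relations on a {\it fixed} set of generators. We do not know if the error of at most $2$ below ever occurs. For small $p$ and non-restricted presentations, we prove efficiency only above a threshold equal to $\dim\fg_\ev$.

\subsection{Main results}
For $p=0$ or $p\gg\dim\fg$, the deficiency of {\bf any} Lie algebra $\fg$ is equal to
\[
\max_{V\text{ simple}}\left\lceil\frac{\dim H^2(\fg;V)-\dim H^1(\fg;V)+\dim H^0(\fg;V)}{\dim V}\right\rceil-1
\]
if this number is at least $5$, and exceeds it by at most $2$ otherwise (Theorem \ref{T1}); here $V$ is finite dimensional. Theorem \ref{T2} covers Lie superalgebras and all characteristics, including $p=2$. For restricted presentations, the corresponding formula holds with no error term for every $p$ (Theorem \ref{T3}).

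\section{What the cohomological bound is}\label{Sdef}

\subsection{Conventions}
For $p=2$, Lie superalgebras carry a squaring of odd elements, see \cite[\S2]{BGLL}. For $p=3$, we require $[x,[x,x]]=0$ for odd $x$. Thus the PBW theorem always holds. For a subsuperspace $W$ of a Lie superalgebra, set
\[
W^{(1)}=[W,W]+\Span\{w^2\mid w\in W_\od\};
\]
the second summand matters only if $p=2$. A dot denotes the adjoint action of the enveloping algebra.

Generators and relations are homogeneous with respect to parity. For a finite set $X$ of such elements, $|X|$ is the pair formed by the numbers of its even and its odd elements. We identify an integer $m$ with the pair $m|0$. For a pair $a=a_\ev|a_\od$ and a superspace $V$, set
\[
\pair{a}{V}=a_\ev\dim V_\ev+a_\od\dim V_\od .
\]
The symbol $\Hom$ refers to even homomorphisms. When we speak of Lie algebras, all generators, relations and modules are even.

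The {\it Euler characteristic} of a presentation with generators $X$ and relations $S$ is $1-|X|+|S|$.

For a finite dimensional $\fg$-module $V$, let $h^i(V)$ be the dimension of the even part of $\Ext^i_{U(\fg)}(\Kee,V)$, and set
\[
\varphi(V)=h^0(V)-h^1(V)+h^2(V).
\]
Like the divided power homology of \cite{BGLL}, these numbers take into account the relations $x^2=0$ when $p=2$.

\subsection{The relation module}
Let $\fg=F/R$, where $F$ is free on a finite set $X$. Set $U=U(\fg)$ and $M=R/R^{(1)}$. There is the standard exact sequence
\begin{equation}\label{seq}
0\longrightarrow M\longrightarrow U^X\longrightarrow U\longrightarrow\Kee\longrightarrow0 .
\end{equation}
Indeed, $T=U(F)$ is a free associative algebra, so its augmentation ideal $I$ is a free $T$-module on $X$. For $J=RT$ we have $I/JI=U^X$, and PBW gives $J/JI\simeq M$.

Hence the complex $V_\ev\to\Hom(U^X,V)\to\Hom(M,V)$ has cohomology of dimensions $h^0(V)$, $h^1(V)$, $h^2(V)$, and
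\begin{equation}\label{hom}
\dim\Hom(M,V)=\pair{|X|-1}{V}+\varphi(V).
\end{equation}

We say that a pair $\chi$ is {\it admissible} if
\begin{equation}\label{adm}
\varphi(V)\le\pair{\chi}{V}\quad\text{for every finite dimensional module $V$.}
\end{equation}
By \eqref{hom} and left exactness of $\Hom$, it suffices to check this for simple $V$. If $S$ generates the ideal $R$, then $\dim\Hom(M,V)\le\pair{|S|}{V}$. So {\bf the Euler characteristic of any presentation is admissible}.

For a Lie algebra $\fg$, let $\chi(\fg)$ be the least Euler characteristic of a presentation, so that the deficiency is $\chi(\fg)-1$. Let $\chi_h(\fg)$ be the least admissible integer. Then $\chi(\fg)\ge\chi_h(\fg)$, and $\fg$ is efficient if equality holds.

\subsection{The restricted case}
All of the above applies to restricted Lie algebras, and to restricted Lie superalgebras for $p>2$. One takes $F$ free restricted, replaces $U$ by the restricted enveloping algebra $u$, and replaces $R^{(1)}$ by $\Phi(R)=[R,R]+\Span R_\ev^{[p]}$. We then write $h^i_*$ and $\varphi_*$ instead of $h^i$ and $\varphi$.

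\section{Defining relations: Results}

\begin{Theorem}\label{T1}
For every $n$, there is a number $p_0(n)$ such that, if $p=0$ or $p>p_0(n)$, every $n$-dimensional Lie algebra $\fg$ satisfies
\[
0\le\chi_h(\fg)\le\chi(\fg)\le\max\left\{\chi_h(\fg),\ 2,\ 1+\left\lceil2\sqrt{\chi_h(\fg)}\,\right\rceil\right\}.
\]
In particular, $\chi(\fg)\le\chi_h(\fg)+2$, and $\fg$ is efficient if $\chi_h(\fg)\ge6$.
\end{Theorem}

\begin{Theorem}\label{T2}
Let $\fg$ be a Lie superalgebra whose even part is generated by $d$ elements. Set $n=\dim\fg_\ev$, $b=\dim\fg_\ev/[\fg_\ev,\fg_\ev]$, and
\[
\tau=\begin{cases}\max\{d-1,\,b,\,1\}&\text{if $p=0$ or $p\ge n^2$,}\\
\max\{n,\,1\}&\text{otherwise.}\end{cases}
\]
Every admissible pair $\chi$ with $\chi_\ev\ge\tau$ and $\chi_\od\ge\tau$ is the Euler characteristic of a presentation of $\fg$. If $\fg$ is a Lie algebra, the same is true of every admissible integer $\chi\ge\tau$.
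\end{Theorem}

For example, $\tau=1$ if $p=0$ and $\fg_\ev$ is reductive with center of dimension $\le1$.

\begin{Corollary}\label{C1}
Let $\fg\ne0$ be a nilpotent Lie algebra of dimension $n$. Its deficiency is equal to $b_2-b_1$ in each of the following cases:

\textup{1)} $p=0$ or $p\ge n^2$, and $b_2\ge2b_1-1$; the last inequality holds whenever $b_1\ge7$;

\textup{2)} $p$ is arbitrary and $b_2-b_1\ge n-1$.
\end{Corollary}

\begin{Theorem}\label{T3}
Let $\fg$ be a restricted Lie algebra $(p\ge2)$ or a restricted Lie superalgebra $(p>2)$. It has a restricted presentation with Euler characteristic $\chi$ if and only if $\varphi_*(V)\le\pair{\chi}{V}$ for all simple $u(\fg)$-modules $V$.
\end{Theorem}

\begin{Corollary}\label{C2}
The restricted deficiency of a restricted Lie algebra $\fg$ is equal to

\textup{1)} $h^2_*(\Kee)-h^1_*(\Kee)$ if $\fg$ is $p$-nilpotent;

\textup{2)} $\dim\fg+b_2$ if $\fg$ is a simple Lie algebra and $p>3$.
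\end{Corollary}

\begin{Problems}
1) Is every finite dimensional complex Lie algebra efficient? Only the algebras with $\chi_h\le5$ remain.

2) Is $\chi-\chi_h$ bounded for fixed $p>0$ and unbounded dimension?
\end{Problems}

\section{Useful Lemmas}

\begin{Lemma}\label{commute}
Let $G$ be a finitely presented Lie superalgebra. Let $w_1,\dots,w_k\in G$ be homogeneous elements such that $w_j=\sum_iw_ia_{ij}$ in $U(G)$ for all $j$, where $a_{ij}$ has parity $\prt w_i+\prt w_j$. Fix an index $\mu$ and a homogeneous $g\in G$. Add generators $y_1,\dots,y_k$, with $\prt y_i=\prt w_i+\prt w_\mu+\prt g$, and relations
\begin{equation}\label{y}
y_i-\sum_ja_{ij}\cdot y_j=\delta_{i\mu}\,g\qquad(1\le i\le k).
\end{equation}
Then the Euler characteristic does not change, and $[w_\mu,g]=0$ in the new algebra. The same holds in the restricted case, with $u(G)$ instead of $U(G)$.
\end{Lemma}

\begin{proof}
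The $i$th relation has the parity of $y_i$, which gives the first claim. Apply $\ad w_i$ to this relation and sum over $i$:
\[
[w_\mu,g]=\sum_iw_i\cdot y_i-\sum_j\Bigl(\sum_iw_ia_{ij}\Bigr)\cdot y_j=0.\qedhere
\]
\end{proof}

\begin{Lemma}\label{kill}
Let $G$ have a presentation with Euler characteristic $\chi$. Let $W\subset G$ be a finite dimensional subsuperspace such that $W\subset W^{(1)}$. Then the quotient $G/(W)$ by the ideal generated by $W$ also has a presentation with Euler characteristic $\chi$.
\end{Lemma}

\begin{proof}
Let $w_1,\dots,w_k$ be a homogeneous basis of $W$. In $U(G)$ we have $W\subset W^{(1)}\subset WW$, so $w_j=\sum_iw_ia_{ij}$ with $a_{ij}\in W$. Apply Lemma \ref{commute} for each pair $(\mu,\nu)$, with $g=w_\nu$ and a new set of $y$'s each time. Let $G'$ be the resulting algebra.

The image $W'$ of $W$ in $G'$ satisfies $[W',W']=0$. Squares are even, so $W'_\od\subset[W',W']=0$. Therefore $W'\subset W'^{(1)}=0$. The relations \eqref{y} now say that all the $y_i$ vanish. Thus $G'\simeq G/(W)$.
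\end{proof}

\subsection{A dimension count}\label{count}
Let $\cS$ be a finite dimensional vector space. ``Generic'' means ``outside a proper closed subset of $\cS$''. We will use two elementary facts.

(A) Suppose we have a bilinear map $(f,s)\mapsto f(s)$ on $H\times\cS$, where $\dim H<\infty$, and that $s\mapsto f(s)$ has rank $a$ for each non-zero $f\in H$. Then the set of those $s$ that are annihilated by some $f\ne0$ has codimension at least $a-\dim H+1$.

(B) Let $Y$ be a finite union of locally closed subvarieties $Y_\alpha$, and let $\mathcal I\subset Y\times\cS$ be closed. Suppose that, for $y\in Y_\alpha$, the fiber $\mathcal I_y$ has codimension $>\dim Y_\alpha$ in $\cS$. Then $\dim\mathcal I<\dim\cS$, so a generic $s$ lies in no fiber.

\section{Proofs for $p>0$: Theorem \ref{T2}}\label{Spos}

\subsection{The filtration}\label{filt}
Let $X=X_\ev\sqcup X_\od$, where $X_\od$ is a basis of $\fg_\od$. If $p\ge n^2$, let $X_\ev$ consist of $d$ generators of $\fg_\ev$; we may assume them linearly independent. If $p<n^2$, let $X_\ev$ be a basis of $\fg_\ev$ and set $d=n$. In both cases, $\tau\ge\max\{d-1,b,1\}$.

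Let $c\ge1$ be the least number such that the commutators of length $\le c$ in $X_\ev$ span $\fg_\ev$; clearly, $c\le\max\{n,1\}$. Choose $a$ with $p^a\ge c$ and set
\[
e=c!\,p^a,\qquad \ell=e+1.
\]
Grade $F$ and $T=U(F)$ by $\deg X_\ev=1$ and $\deg X_\od=\ell$. Set $R_{\le j}=R\cap F_{\le j}$. The degree $j$ components of the elements of $R_{\le j}$, for all $j$, span a graded ideal $\bar R$. The quotient $\bar\fg=F/\bar R$ is the graded superalgebra associated with the induced filtration of $\fg$.

Since $\ell>c$, the even part $\bar\fg_\ev$ is generated in degree $1$ and lies in degrees $\le c$. The odd part $\bar\fg_\od$ lies in degree $\ell$, is central and has zero squaring. Let $\bar M=\bar R/\bar R^{(1)}$ be the relation module of $\bar\fg$.

The multiplication table of $\fg$ in a basis of monomials containing $X$ shows that $R_{\le2\ell}$ generates the ideal $R$.

Let $\chi$ be as in Theorem \ref{T2}, and set $r=\chi-1+|X|$. Fix a sufficiently large integer $D\equiv1\pmod e$. Let $\cS$ be the space of tuples $s$ formed by $r_\ev$ even and $r_\od$ odd elements of $R_{\le D}$. Let $\bar s$ denote the tuple of their degree $D$ components.

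If $\fg$ is a Lie algebra and $\chi$ is an integer, only even modules occur below. So in every case $\pair{\chi}{V}\ge\tau\dim V$.

\begin{Lemma}\label{affine}
A generic $s\in\cS$ generates the module $M$.
\end{Lemma}

\begin{proof}
Let $x_1,\dots,x_n$ be a basis of $\fg_\ev$. Choose non-zero $p$-polynomials $f_i(t)=\sum_k\lambda_{ik}t^{p^k}$ such that $f_i(\ad x_i)=0$ on $\fg$. The elements $\zeta_i=f_i(x_i)$ are central in $U$, and both $U$ and $M$ are finite modules over $\Kee[\zeta_1,\dots,\zeta_n]$. For large $D$, the image of $R_{\le D}$ generates $M$ over this ring.

Let $\mathcal I\subset\Kee^n\times\cS$ consist of the pairs $(\eta,s)$ such that $\eta$ lies in the support of $M/Us$. It is the support of a coherent sheaf, hence closed. If $(\eta,s)\in\mathcal I$, then $f(s)=0$ for a non-zero $f\in\Hom(M,V)$, where $V$ is one of the finitely many simple modules on which $\zeta$ acts as $\eta$.

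Any non-zero $f$ maps $R_{\le D}$ onto $V$, so $s\mapsto f(s)$ has rank $\pair rV$. By (A) and \eqref{hom}, the module $V$ contributes to $\mathcal I_\eta$ a set of codimension at least
\[
\pair{\chi}{V}-\varphi(V)+1.
\]
For $\eta=0$ this number is positive, because $\chi$ is admissible. For $\eta\ne0$, some central element acts invertibly on $V$ and by zero on $\Kee$. So $\varphi(V)=0$, and the codimension is at least $\tau\dim V+1$. If $p<n^2$, this exceeds $n$, and (B) applies.

Let $p\ge n^2$. Since $\tr(A^p)=(\tr A)^p$ for any matrix $A$, we have
\[
\eta_i\dim V=f_i(\tr_Vx_i).
\]
The ordinary trace $\tr_V$ vanishes on $[\fg_\ev,\fg_\ev]$. So the points $\eta$ that admit a simple module of dimension $<p$ lie in a closed set $\Sigma$ of dimension $\le b$. Over $\Sigma\setminus\{0\}$, the codimension of $\mathcal I_\eta$ is at least $\tau+1>b$. Outside $\Sigma$, it is at least $p+1>n$. Apply (B).
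\end{proof}

\begin{Lemma}\label{infinity}
For a generic $s\in\cS$, the module $\bar M/U(\bar\fg)\bar s$ is finite dimensional.
\end{Lemma}

\begin{proof}
We may assume $n\ge1$. Let $x_1,\dots,x_n$ be a homogeneous basis of $\bar\fg_\ev$, and set $z_i=x_i^{\,e/\deg x_i}$. The exponents are divisible by $p^a$, and $(\ad x_i)^{p^a}=0$. So the $z_i$ are central elements of $U(\bar\fg)$, all of degree $e$, and $\bar M$ is a finite graded module over $\Kee[z_1,\dots,z_n]$.

Let $\mathcal I\subset\Pee^{n-1}\times\cS$ consist of the pairs $([\xi],s)$ such that $\xi\in\Kee^n\setminus\{0\}$ lies in the support of $\bar M/U(\bar\fg)\bar s$. This set is closed, and we must show that a generic $s$ lies in none of its fibers.

\underline{I. The fibers.}
The superalgebra $U(\bar\fg)/(z-\xi)$ is finite dimensional and $\Zee/e$-graded. If $([\xi],s)\in\mathcal I$, then $f(\bar s)=0$ for a non-zero even homomorphism $f\colon\bar M\to V$ that preserves degrees modulo $e$. Here $V=\bigoplus_{j\in\Zee/e}V^j$ is one of the finitely many graded-simple modules over this superalgebra. The space $\bar\fg_\od$ generates a nilpotent ideal, so it annihilates $V$. Hence $V$ is purely even or purely odd.

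For $j\ge D$, we have $\bar M_{j+e}=\sum_iz_i\bar M_j$, so $f(\bar M_{j+e})\subset f(\bar M_j)$. The opposite inclusion holds for all $j$, since some $z_i$ acts on $V$ by a non-zero scalar. Therefore $f(\bar M_D)=V^1$, and $s\mapsto f(\bar s)$ has rank $\pair r{V^1}$.

The same element $z_i$ shows that $\Ext^*_{U(\bar\fg)}(\Kee,V)=0$. All generators have degree $1$ modulo $e$. So the sequence \eqref{seq} for $\bar\fg$ shows that the homomorphisms $f$ form a space of dimension $\pair{|X|}{V^1}-\dim V^0_\ev$. By (A), the module $V$ contributes to the fiber a set of codimension at least
\begin{equation}\label{codim}
\pair{\chi-1}{V^1}+\dim V^0_\ev+1\ \ge\ \tau\min_j\dim V^j+1.
\end{equation}

\underline{II. Commutative points.}
Each $z_i$ is a linear combination of words of length $e$ in $X_\ev$. The action of such a word on any component of $V$ factors through every $V^j$. As some $z_i$ is invertible, all the $V^j$ are non-zero. So \eqref{codim} is at least $\tau+1>d-1$. This suffices over the subspace $\Sigma\simeq\Pee^{d-1}$ given by the equations $\xi_i=0$ for $\deg x_i>1$. If $p<n^2$, then $\Sigma=\Pee^{n-1}$, and we are done.

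\underline{III. The other points.}
Let $p\ge n^2$ and $[\xi]\notin\Sigma$. Let $m$ be the largest degree in which $\bar\fg_\ev$ acts non-trivially on $V$; then $2\le m\le n$. Choose $x,y\in\bar\fg_\ev$ of degrees $1$ and $m-1$ such that $w=[x,y]$ acts non-trivially. The operator $w$ is homogeneous and commutes with $\bar\fg$, so it is invertible on $V$.

Set $y'=w^{-1}y$ and $\theta=xy'$. Then $\theta$ has degree $0$ and $y'x=\theta-1$. Let $V^j(\mu)$ be the generalized eigenspace of $\theta$ in $V^j$ with eigenvalue $\mu$. We have maps
\[
x\colon V^j(\mu)\to V^{j+1}(\mu-1),\qquad w\colon V^j(\mu)\to V^{j+m}(\mu).
\]
The second map is always bijective. The first one is bijective for $\mu\ne1$, because then $y'x$ is invertible on its source and $xy'$ on its target.

Start with a non-zero $V^j(\mu)$. By the first bijection, $V^{j+i}(\mu-i)\ne0$ for $p$ consecutive integers $i$. Given $j'$, at least $\lfloor p/m\rfloor$ of these satisfy $j+i\equiv j'\pmod m$. By the second bijection, they give distinct eigenvalues of $\theta$ on $V^{j'}$. Thus
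\[
\dim V^{j'}\ge\lfloor p/m\rfloor\ge n\quad\text{for all $j'$,}
\]
and \eqref{codim} exceeds $\dim\Pee^{n-1}$. Apply (B).
\end{proof}

\subsection{End of the proof}\label{end}
For $s\in\cS$, define a subspace of $R_{\le j}$ by
\[
P_j(s)=\sum_iT_{\le j-D}\cdot s_i+\sum_{k+l\le j}[R_{\le k},R_{\le l}]+\Span\{\rho^2\mid\rho\in(R_{\le j/2})_\od\}.
\]
Take $s$ satisfying both Lemmas. By Lemma \ref{infinity}, there is a $j_0$ such that $R_{\le j}=P_j(s)+R_{\le j-1}$ for $j>j_0$. Hence $R_{\le j}=P_j(s)+R_{\le j_0}$ for these $j$. By Lemma \ref{affine}, $R=\bigcup_jP_j(s)$, so the finite dimensional space $R_{\le j_0}$ lies in $P_j(s)$ for large $j$. We conclude that
\begin{equation}\label{star}
R_{\le j}=P_j(s)\quad\text{for some $j\ge\max\{D,2\ell\}$.}
\end{equation}

Condition \eqref{star} implies the Theorem, over a field of any characteristic. Indeed, $G=F/(s)$ is given by a presentation with Euler characteristic $1-|X|+r=\chi$. The image $W$ of $R_{\le j}$ in $G$ satisfies $W\subset W^{(1)}$, and $G/(W)=\fg$. It remains to apply Lemma \ref{kill}.\qed

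\section{Proofs for $p=0$: Theorem \ref{T2}}

Reduction modulo a prime creates new simple modules with non-zero cohomology. The next Lemma shows that they do not spoil admissibility.

\begin{Lemma}\label{large}
For every $N$, there is a number $v_0$ with the following property. Over any algebraically closed field of characteristic $\ne2,3$, if $\dim\fg\le N$ and $V$ is a simple module with $v_0\le\dim V<\infty$, then $\varphi(V)\le\dim V$.
\end{Lemma}

\begin{proof}
It suffices to show that $h^2(V)=o(\dim V)$, uniformly in $\fg$ and in the field. The Hochschild--Serre spectral sequence for $\fg_\ev\subset\fg$ gives
\[
h^2(V)\le\sum_{j\le2}\dim H_j\bigl(\fg_\ev;S^{2-j}(\fg_\od)\otimes V^*\bigr).
\]
The $U(\fg)$-module $V^*$ is cyclic. So the coefficient modules here are generated over $U(\fg_\ev)$ by a number of elements bounded in terms of $N$. Thus it suffices to show that $\dim H_j(\fg_\ev;C)=o(v)$ for cyclic $\fg_\ev$-modules $C$ of dimension $\le v$. This is clear for $j=0$, so let $j\ge1$.

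The PBW filtration degenerates $C$ to $A/I$, where $A=\Kee[t_1,\dots,t_n]$, and $\dim H_j(\fg_\ev;C)\le\dim\Tor_j^A(\Kee,A/I)$. Passing to an initial ideal can only increase the right side, so we may assume that $I$ is monomial. For $\alpha\in\Nee^n$, consider the simplicial complex
\[
\Delta_\alpha=\{\sigma\in\{0,1\}^n\mid \alpha-\sigma\in\Nee^n,\ t^{\alpha-\sigma}\in I\}.
\]
The component of $\Tor^A_j(\Kee,A/I)$ of multidegree $\alpha$ has the dimension of the reduced homology $\tilde H_{j-2}(\Delta_\alpha)$, see \cite[Theorem 1.34]{MS}.

If $\Delta_\alpha$ is not acyclic, it is not the full simplex on the support of $\alpha$. Then $\alpha$ lies in
\[
\Omega=\{\beta\mid t^\beta\notin I\}+\{0,1\}^n.
\]
The set $\Omega$ is closed under decreasing coordinates and has at most $2^nv$ elements.

The complex $\Delta_\alpha$ grows with $\alpha$. If $\Delta_\alpha=\Delta_\beta$ and $\alpha<\beta$, then $\Delta_\alpha=\Delta_{\alpha+\varepsilon_i}$ for a coordinate vector $\varepsilon_i$. This makes $\Delta_\alpha$ a cone with vertex $i$, hence acyclic. So the $\alpha$ with a given non-acyclic complex form an antichain in $\Omega$.

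Fix $m\ge1$. For the elements $\alpha$ of an antichain with $\alpha_i\ge m$, the sets $\{\alpha-k\varepsilon_i\mid0\le k<m\}\subset\Omega$ are disjoint. So the antichain has at most $m^n+n2^nv/m$ elements. There are finitely many complexes on $n$ vertices and $m$ is arbitrary, which gives the bound $o(v)$.
\end{proof}

\subsection{Reduction}
Let $p=0$. Choose $X$ as in subsection \ref{filt}, with $d$ even generators. Choose a basis of $\fg_\ev$ that consists of commutators in $X_\ev$ and is adapted to the filtration by length. Together with $X_\od$, it spans a form $\fg_B$ of $\fg$ over a finitely generated subring $B\subset\Kee$. After inverting an element of $B$, we may assume that all residue characteristics are $0$ or exceed $\max\{n^2,3\}$, and that the numbers $n,d,b,c$ are the same for all reductions of $\fg_B$.

For each superdimension of total size $<v_0$, the representations of $\fg_B$ form a $B$-scheme of finite type. The condition $\varphi(V)>\pair\chi V$ is a condition on the ranks of the differentials in the standard complex, so it defines a constructible subset. By Chevalley's theorem, the image of this subset in $\Spec B$ is constructible. By \eqref{adm}, it does not contain the generic point. After inverting one more element, we may assume that all these subsets are empty.

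Let $\kappa$ be the algebraic closure of the residue field at a closed point of $\Spec B$; its characteristic is positive. By the previous paragraph and Lemma \ref{large}, $\chi$ is admissible for $\fg_\kappa$. So \S\ref{Spos} provides $\ell$, $D$, $j$ and a tuple $s$ over $\kappa$ satisfying \eqref{star}.

\subsection{Lifting}
Grade the free Lie superalgebra $F_B$ using this $\ell$. Its homogeneous components are projective $B$-modules: they are finitely generated, $B$ is reduced, and by PBW their fibers have constant dimension. The image of $F_{B,\le k}$ in $\fg_B$ is the span of a part of our basis. So the kernels $R_{B,\le k}$ are projective and commute with base change.

The tuples $s$ are therefore the points of a vector bundle $\cS_B$ over $\Spec B$, which is an integral scheme. Condition \eqref{star}, for our fixed $j$, says that a certain map of vector bundles on $\cS_B$ is surjective at $s$. It defines an open subset. This subset is non-empty, so it meets the generic fiber, and hence has a $\Kee$-point over the inclusion $B\subset\Kee$. Thus \eqref{star} holds for $\fg$, and we conclude as in subsection \ref{end}.\qed

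\section{Proofs: Lie algebras}

We use two forms of the Golod--Shafarevich inequality, see \cite{Ko} and \cite[\S2]{Er}. They apply since the enveloping algebra of a finite dimensional Lie algebra has polynomial growth. For a finite dimensional nilpotent Lie algebra $\fn$,
\begin{equation}\label{GS1}
1-b_1(\fn)t+b_2(\fn)t^2>0\qquad(0<t<1).
\end{equation}
If, moreover, $\fn$ is positively graded, then
\begin{equation}\label{GS2}
1+\sum_{j\ge1}\bigl(\dim H_2(\fn)_j-\dim H_1(\fn)_j\bigr)t^j>0\qquad(0<t<1).
\end{equation}

\begin{Proposition}\label{gen}
Let $p=0$, let $\fg$ be a Lie algebra, and let $\chi$ be an admissible integer. Then $\chi\ge0$, and $\fg$ is generated by $d$ elements, where
\[
\max\{d-1,\,b_1,\,1\}\le\max\{2,\ 1+\lceil2\sqrt\chi\,\rceil\}.
\]
\end{Proposition}

\begin{proof}
We first prove that
\begin{equation}\label{alpha}
1-\alpha t+\frac{\chi t^2}{1-t}>0\qquad(0<t<1)
\end{equation}
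for $\alpha=b_1-1$, and for $\alpha=h^1(V)/\dim V$ with $V$ simple and non-trivial.

\underline{I. The trivial module.}
Let $\fn$ be the largest nilpotent quotient of $\fg$. The five-term exact sequence gives $b_1(\fn)=b_1$ and $b_2(\fn)\le b_2\le\chi+b_1-1$. By \eqref{GS1},
\[
(1-t)\bigl(1-(b_1-1)t\bigr)+\chi t^2>0 .
\]
This is \eqref{alpha}. Letting $t\to1$, we also get $\chi\ge0$.

\underline{II. Non-trivial modules.}
Let $V$ be simple and non-trivial, of dimension $v$. The image $\fl$ of $\fg$ in $\mathfrak{gl}(V)$ is reductive. Let $\lambda\ne0$ be the highest weight of $V$, and let $V_j$ be the simple $\fl$-module with highest weight $j\lambda$. For $j\ge1$, the $V_j$ are pairwise non-isomorphic, $\dim V_j\le v^j$, and $H^1(\fl;V_j)=0$. The Cartan product makes $\bigoplus V_j$ a commutative associative algebra with $V_iV_j=V_{i+j}$.

For a finite dimensional positively graded Lie algebra $\fn$, define Lie algebras
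\[
\fn_V=\bigoplus_j\fn_j\otimes V_j,\qquad\fq(\fn)=\fl\ltimes\fn_V .
\]
Note that $[\fn_V,\fn_V]=[\fn,\fn]_V$. Consider the surjections $\psi\colon\fg\to\fq(\fn)$ that lift $\fg\to\fl$. There is one with $\fn=0$; choose one with $\dim\fn$ maximal. We claim that
\begin{equation}\label{max}
\dim H_1(\fn)_j=h^1(V_j),\qquad\dim H_2(\fn)_j\le h^2(V_j).
\end{equation}

A cocycle $\gamma\colon\fg\to V_j$ gives a homomorphism $(\psi,\gamma)$ from $\fg$ to $\fq(\fn)\ltimes V_j=\fq(\fn\oplus\Kee)$, where $\Kee$ has degree $j$. By maximality it is not surjective. Since $V_j$ is simple, the image meets $V_j$ trivially, so $\gamma$ vanishes on $\ker\psi$. Hence
\[
H^1(\fg;V_j)=H^1(\fq(\fn);V_j)=\Hom_\fl\bigl(\fn_V/[\fn_V,\fn_V],V_j\bigr),
\]
which proves the equality in \eqref{max}.

A non-zero element of $H_2(\fn)_j^*$ defines a graded central extension $\fn'\to\fn$ whose kernel is $1$-dimensional, has degree $j$, and lies in $[\fn',\fn']$. Then $\fq(\fn')$ is an extension of $\fq(\fn)$ by $V_j$. Pulling it back along $\psi$ defines a linear map $H_2(\fn)_j^*\to H^2(\fg;V_j)$. If our element were in the kernel, $\psi$ would lift to a homomorphism $\fg\to\fq(\fn')$. Its image $E$ would satisfy $(E\cap\fn'_V)+V_j=\fn'_V$. As $V_j$ is central in $\fn'_V$, we would get $E\supset[\fn'_V,\fn'_V]\supset V_j$. The lift would then be surjective, contrary to maximality. This proves \eqref{max}.

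In \eqref{GS2}, the coefficient of $t$ is thus $-h^1(V)$, since $H_2(\fn)_1=0$. For $j\ge2$, the coefficient of $t^j$ is at most $\varphi(V_j)\le\chi v^j$. Replacing $t$ by $t/v$, we get \eqref{alpha}.

\underline{III. Generators.}
If $\chi>0$, the value $t=1/(1+\sqrt\chi)$ in \eqref{alpha} gives $\alpha<1+2\sqrt\chi$. If $\chi=0$, we get $\alpha\le1$. Set $d=2+\lceil2\sqrt\chi\,\rceil$. Then $b_1\le\max\{2,d-1\}$, and
\begin{equation}\label{Z1}
\dim Z^1(\fg;V)\le d\dim V\quad\text{for every simple $V$.}
\end{equation}

We show by induction on dimension, following Gasch\"utz's argument for finite groups, that $d\ge2$ and \eqref{Z1} imply that $\fg$ is generated by $d$ elements. Semisimple algebras are generated by two elements \cite{Ku}. Otherwise, let $A$ be a minimal abelian ideal. Condition \eqref{Z1} passes to $\fg/A$, so $\fg/A$ has a generating $d$-tuple. Its lifts to $\fg$ form an affine space of dimension $d\dim A$.

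A lift that does not generate $\fg$ generates a complement to $A$, and each complement contains exactly one lift. If complements exist, they are parametrized by $Z^1(\fg/A;A)$. In that case the projection onto $A$ along a complement is a cocycle that does not come from $\fg/A$. So
\[
\dim Z^1(\fg/A;A)<\dim Z^1(\fg;A)\le d\dim A,
\]
and some lift generates $\fg$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
For $p=0$, combine Theorem \ref{T2} with Proposition \ref{gen} for $\chi=\chi_h(\fg)$.

For $p>0$, it suffices to show that, for fixed $n$, the conclusion of Proposition \ref{gen} with $\chi=\chi_h(\fg)$ holds for all large $p$. Suppose it fails for a sequence of $n$-dimensional algebras whose characteristics tend to infinity. The integers $b_1$, $\chi_h$ and the least number of generators are bounded in terms of $n$, so we may assume them constant along the sequence.

A non-principal ultraproduct of the sequence is an $n$-dimensional Lie algebra over an algebraically closed field of characteristic $0$. By \L o\'s's theorem, it has the same $b_1$ and the same least number of generators. For each fixed $\dim V$, condition \eqref{adm} is a first order statement, so the common value of $\chi_h$ is admissible for the ultraproduct. This contradicts Proposition \ref{gen}.

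Finally, for $\chi_h=0,1,\dots,5$ the upper bound in the Theorem is $2,3,4,5,5,6$, respectively. For $\chi_h\ge6$, we have $2\sqrt{\chi_h}\le\chi_h-1$.\qed

\subsection{Proof of Corollary \ref{C1}}
A nilpotent Lie algebra has no cohomology with coefficients in a non-trivial finite dimensional simple module \cite{Di}. So $\chi_h=1-b_1+b_2$. The algebra is generated by $b_1$ elements, so $\tau=b_1$ in case 1), and $\tau\le n$ always. Apply Theorem \ref{T2}. For $b_1\ge7$, the value $t=2/b_1$ in \eqref{GS1} gives $b_2>b_1^2/4$, whence $b_2\ge2b_1-1$.\qed

\section{Proofs: Restricted Lie (super)algebras}

Now $\fg=F/R$, where $F$ is free restricted on a finite set $X$, and $M=R/\Phi(R)$. The finite generation we need is automatic here. The new difficulty is that a central torus $\fk$ satisfies $\fk=\Phi(\fk)$ but is not affected by Lemma \ref{commute}.

Let $R_1$ be the restricted ideal generated by $[R,F]$, and set $Q=R/R_1$. The $p$-map makes $Q_\ev$ a finitely generated module over the skew polynomial ring $\Lambda=\Kee[\pi]$, where $\pi\lambda=\lambda^p\pi$ for $\lambda\in\Kee$. All left ideals of the domain $\Lambda$ are principal.

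\begin{Lemma}\label{free}
The $\Lambda$-module $Q_\ev$ is free.
\end{Lemma}

\begin{proof}
The ideal $Q$ is central in $E=F/R_1$. Let $\hat E=E\oplus(\pi\Lambda\otimes_\Kee Q_\ev)$, with the second summand central. It contains $\Lambda\otimes Q_\ev=Q_\ev\oplus(\pi\Lambda\otimes Q_\ev)$. Lift a basis of $\fg_\ev$ to $E$.

By Jacobson's theorem, a $p$-map may be prescribed on a basis of the even part, subject only to $(\ad x)^p=\ad x^{[p]}$. So $\hat E$ has a $p$-map that agrees with that of $E$ on the chosen lifts and is multiplication by $\pi$ on $\Lambda\otimes Q_\ev$. The map $\hat E\to E$ that is the identity on $E$ and sends $\pi^i\otimes q$ to $\pi^iq$ respects the $p$-maps on a basis. So it is a restricted homomorphism.

Lift $F\to E$ to $F\to\hat E$. The lift sends $R$ into the central ideal $(\Lambda\otimes Q_\ev)\oplus Q_\od$, so it kills $R_1$. It therefore induces a $\Lambda$-linear section of $\Lambda\otimes Q_\ev\to Q_\ev$. Thus $Q_\ev$ is a submodule of a free module, and hence is free.
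\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Necessity was shown in \S\ref{Sdef}. Suppose the inequalities hold, and set $r=\chi-1+|X|$. By \eqref{hom}, $\dim\Hom(M,V)\le\pair rV$ for each of the finitely many simple modules $V$. The two trivial modules give $r_\ev,r_\od\ge0$. The module $M$ is finite dimensional, so by (A) it is generated by a tuple $s$ of $r_\ev$ even and $r_\od$ odd elements of $R$.

The images of these elements span the trivial quotient module $Q/\pi Q_\ev$ of $M$. Let $q_1,\dots,q_m$ be a $\Lambda$-basis of $Q_\ev$, which exists by Lemma \ref{free}. After an invertible linear change of the even elements of $s$, we may assume that $s_i$ maps to $q_i$ modulo $\pi Q_\ev$ for $i\le m$. Subtracting from each such $s_i$ the $p$th power of an element of $R_\ev$, we may assume that it maps exactly to $q_i$. This does not change its class in $M$.

Let $G=F/(s)$ and $\fk=R/(s)$. Since $s$ generates $M$, we have $\fk=\Phi(\fk)$. Since $s$ generates $Q$, the restricted ideal $\fk$ is generated by $[\fk,G]$.

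The ideal $J=\fk\,u(G)$ has finite codimension in the finitely generated algebra $u(G)$. So it is generated as a right ideal by finitely many homogeneous elements $w_1,\dots,w_k\in\fk$. We have $\fk=\Phi(\fk)\subset J^2=\sum_iw_iJ$, so $w_j=\sum_iw_ia_{ij}$ with $a_{ij}\in J$.

Apply Lemma \ref{commute} for each $\mu$ and each $g\in X$. In the resulting algebra $G'$, the $w_i$ commute with the image of $G$. Therefore $J$ annihilates this image. Hence $[\fk,G]$ maps to zero, and then so do $\fk$ and the $a_{ij}$. The relations \eqref{y} become $y_i=\delta_{i\mu}g$. Thus $G'\simeq\fg$, and the Euler characteristic is still $\chi$.\qed

\subsection{Proof of Corollary \ref{C2}}
In case 1), the only simple $u(\fg)$-module is trivial.

In case 2), let $n=\dim\fg$. We use Hochschild's exact sequence \cite{Ho}
\[
0\to H^1_*\to H^1\to S(\fg,V^\fg)\to H^2_*\to H^2\to S(\fg,H^1),
\]
where the coefficients are $V$ and $S$ denotes the space of $p$-semilinear maps. It gives $\varphi_*(\Kee)=1+n+b_2$, and $\varphi_*(V)\le\varphi(V)$ for non-trivial simple $V$.

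For $p>3$, every simple Lie algebra is generated by two elements \cite{Bo}. Extend these to a basis in which every further element is the bracket of a generator with an earlier basis element. Expressing the remaining $2n-(n-2)$ such brackets in this basis gives an ordinary presentation with Euler characteristic $n+1$. So $\varphi(V)\le(n+1)\dim V$. Hence the least $\chi$ allowed by Theorem \ref{T3} is $1+n+b_2$.\qed

\end{document}
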